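\documentclass[a4paper,10pt]{article}
\usepackage{url}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cart}{\,\Box\,}
\newcommand{\minor}{\preceq}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Hadwiger's Conjecture Holds for Cartesian Products\\ Unless a Factor Is a Short Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\eta(G)$ be the order of a largest complete minor of a graph $G$, and let
$\chi(G)$ be its chromatic number. Hadwiger's conjecture, that
$\eta(G)\ge\chi(G)$ for all $G$, was disproved in 2026. We show that it is
nevertheless true for Cartesian products, with the possible exception of
products with a short path.

Our main theorem states that $\eta(G\cart H)\ge\chi(G)$ for every graph $G$ and
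every connected graph $H$ that is not a path. The proof is short and
self-contained, and the bound is within $1$ of the best possible. We obtain the
following consequences and companion results.
\begin{enumerate}
\item Hadwiger's conjecture holds for the product of any two non-bipartite
graphs. It holds, even for odd minors, for every connected graph with at least
three prime factors.
\item Hadwiger's conjecture holds half-integrally: every graph $G$ has $\chi(G)$
pairwise touching connected subgraphs such that no vertex is in more than two of
them.
\item If $\eta(H)=l$, then $\eta(G\cart H)\ge(1-o(1))\chi(G)\sqrt l$. This is the
theorem of Chandran, Kostochka and Raju with $\chi(G)$ in the place of $\eta(G)$.
\item The main theorem extends to all paths $H$ longer than an absolute constant.
Hence it holds for all but finitely many connected graphs $H$.
\end{enumerate}
\end{abstract}

\section{Introduction}

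\subsection{General definitions and notation}

All graphs are finite and simple. A set $X\subseteq V(G)$ is \emph{connected} if
it is nonempty and the induced subgraph $G[X]$ is connected. Two disjoint vertex
sets are \emph{adjacent} if an edge joins them. Two vertex sets \emph{touch} if
they intersect or are adjacent. We write $\chi(G)$ for the chromatic number,
$\alpha(G)$ for the independence number, and $P_n$ for the path on $n\ge1$
vertices.

A \emph{$K_t$-model} in $G$ is a family of $t$ disjoint, pairwise adjacent
connected sets, called \emph{branch sets}. The \emph{Hadwiger number} $\eta(G)$
is the largest $t$ for which $G$ has a $K_t$-model, that is, for which $K_t$ is a
minor of $G$. We write $M\minor G$ if $M$ is a minor of $G$. A model is
\emph{odd} if its vertices can be labelled with $0$ and $1$ so that each branch
set is connected by edges whose ends have different labels, and any two branch
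sets are joined by an edge whose ends have the same label.

\medskip\noindent
\textbf{Conjecture (Hadwiger \cite{Had}).}
\textit{Every graph $G$ satisfies $\eta(G)\ge\chi(G)$.}
\medskip

The inequality is true when $\chi(G)\le6$ \cite{RST}. Reed and Seymour \cite{RS}
proved that the fractional chromatic number of $G$ is at most $2\eta(G)$. In
2026, Norin and Steiner \cite{NS} proved that $\chi(G)\le c\,\eta(G)$ for an
absolute constant $c$, and Postle and Wood \cite{PW} lowered the constant to
$200$ and then to $30$. The conjecture itself is false: OpenAI \cite{OAI}
constructed counterexamples with independence number $2$. The \emph{odd Hadwiger
conjecture} of Gerards and Seymour, which asks for an odd $K_{\chi(G)}$-model,
had been disproved earlier by K\"uhn, Sauermann, Steiner and Wigderson
\cite{KSSW}. It remains to understand for which graphs, and in what weaker
sense, the exact inequality is true.

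\subsection{The Cartesian product of graphs}

The \emph{Cartesian product} $G\cart H$ has vertex set $V(G)\times V(H)$. Its
vertices $(v,x)$ and $(w,y)$ are adjacent if $v=w$ and $xy\in E(H)$, or if $x=y$
and $vw\in E(G)$. The \emph{strong product} $G\boxtimes H$ has, in addition, the
edges $(v,x)(w,y)$ with $vw\in E(G)$ and $xy\in E(H)$.

A graph with at least two vertices is \emph{prime} if it is not a Cartesian
product of two smaller graphs. A connected graph with at least two vertices
factors into primes in a unique way \cite{IK}, and the number of factors is its
\emph{product dimension}. We use two standard facts without further mention.

\begin{lemma}[\cite{Sab,CS}]
$\chi(G\cart H)=\max\{\chi(G),\chi(H)\}$. Moreover, if $G'\minor G$ and
$H'\minor H$, then $G'\cart H'\minor G\cart H$.
\end{lemma}

Thus, if the factors are named so that $\chi(G)\ge\chi(H)$, Hadwiger's conjecture
for $G\cart H$ is the statement $\eta(G\cart H)\ge\chi(G)$.

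\subsection{Our results}

Chandran and Sivadasan \cite{CS} proved Hadwiger's conjecture for connected
graphs of product dimension at least $2\log\chi+3$. Answering a question of
Miller \cite{Mil} asymptotically, Chandran, Kostochka and Raju \cite{CKR} showed
that
\begin{equation}\label{ckr}
(1-o(1))\,h\sqrt l\ \le\ \eta(K_h\cart K_l)\ \le\ h\sqrt l+l
\qquad (h\ge l,\ l\to\infty).
\end{equation}
They deduced the conjecture for product dimension at least
$2\log\log\chi+O(1)$, and for $G\cart H$ when
$\chi(G)\ge\chi(H)\ge c\log^{1.5}\chi(G)$. Wood \cite{Wood} proved it for
$G\cart H$, with $\chi(G)\ge\chi(H)$ and nontrivial connected factors, when
$|V(H)|\ge\chi(G)+1$, and also when the treewidth of $G$ is large in terms of
$\chi(G)$. He left open whether it holds for all products.

The linear bounds of \cite{NS,PW}, combined with (\ref{ckr}), give
$\eta(G\cart H)\ge\chi(G)$ as soon as $\eta(H)$ exceeds a large constant. No
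argument that passes through a complete minor of $G$ can deal with trees $H$,
because $\eta(K_h\cart T)=h+1$ for every nontrivial tree $T$ \cite{Mil}, while
$\eta(G)$ can be smaller than $\chi(G)$ by a constant factor. We work with the
colorings of $G$ directly.

\medskip\noindent
\textbf{Result 1.} For every graph $G$ and every connected graph $H$ that is not
a path, $\eta(G\cart H)\ge\chi(G)$. If $H$ is not an odd cycle either, then
$G\cart H$ has an odd $K_{\chi(G)}$-model.
\medskip

So a triangle, or a single vertex of degree three, in the second factor is
enough. Both thresholds of \cite{CKR} drop to $3$.

\medskip\noindent
\textbf{Result 2.} Hadwiger's conjecture holds for $G\cart H$ whenever
$\chi(G)\ge\chi(H)\ge3$. Both Hadwiger's conjecture and the odd Hadwiger
conjecture hold for every connected graph of product dimension at least $3$.
\medskip

Behind Result 1 lies a structure theorem for arbitrary graphs. It also shows
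that Hadwiger's conjecture becomes true if each vertex may be used twice.

\medskip\noindent
\textbf{Result 3.} Every graph $G$ has $\chi(G)$ pairwise touching connected
sets (not necessarily distinct) such that each vertex is in at most two of them.
Equivalently, $\eta(G\boxtimes K_2)\ge\chi(G)$.
\medskip

\noindent\textit{Remark.} Seymour asked whether $\chi(G)$ is at most the
fractional Hadwiger number $\sup_r\eta(G\boxtimes K_r)/r$; see \cite{Fox,HW}.
Result 3 gives this inequality up to a factor of $2$, already with $r=2$.
\medskip

Hadwiger's conjecture and (\ref{ckr}) would have implied the next bound. We prove
it unconditionally.

\medskip\noindent
\textbf{Result 4.} If $\eta(H)=l$, then
$\eta(G\cart H)\ge(1-o(1))\chi(G)\sqrt l$ as $l\to\infty$, uniformly in $G$.
\medskip

Paths need a different argument. This is the only place where we use the theorem
of Norin and Steiner.

\medskip\noindent
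\textbf{Result 5.} There is an absolute constant $n_0$ such that
$\eta(G\cart P_n)\ge\chi(G)$ for every graph $G$ and every $n\ge n_0$.
Consequently, a connected counterexample to Hadwiger's conjecture is either prime
or the product of a prime graph and a path on fewer than $n_0$ vertices.
\medskip

We do not settle the paths $P_n$ with $2\le n<n_0$. In particular the case
$H=K_2$, which would imply all the others \cite{Wood}, remains open. We verify it
in Section \ref{short} for graphs $G$ of independence number $2$, which include
the counterexamples of \cite{OAI}.

Our method is adapted from Reed and Seymour \cite{RS}. From their proof we take
the idea of growing a maximal partial decomposition with a chordal quotient, and
of extending it according to the parity of induced paths. They use vertex weights
to decide which of two parts receives a path, and so obtain a fractional
coloring. Scott, Seymour and Wood \cite{SSW} showed that the natural integral
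version, a partition into connected bipartite parts with a chordal quotient, need
not exist. We instead let two color classes share the path. The second factor of
the product then gives the two classes room to pass each other.

\section{Hadwiger Number for $G\cart H$}

\subsection{Braided colorings}

\begin{definition}
A \emph{braided coloring} of a graph is a proper coloring, with any number of
colors, together with a partition of the vertex set into a sequence
$Q_1,\ldots,Q_r$ of connected sets, called \emph{pieces}, such that
\begin{enumerate}
\item[(B1)] at most two colors occur on each piece;
\item[(B2)] if a color $i$ occurs on $Q_s$ and also on an earlier piece, then some
vertex of $Q_s$ has a neighbor of color $i$ in an earlier piece.
\end{enumerate}
\end{definition}

The pieces will be supplied by the following parity lemma.

\begin{lemma}\label{parity}
Let $C$ be a connected graph, and let $(N_i)_{i\in I}$ be a possibly empty family
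of nonempty subsets of $V(C)$. Then $C$ has disjoint independent sets
$U\ne\emptyset$ and $W$ such that $U\cup W$ is connected and
\begin{enumerate}
\item[(a)] either $W=\emptyset$, or some $N_i$ meets $U$ but not $W$;
\item[(b)] either every $N_j$ meets $U$, or some $N_j$ meets $W$ but not $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be an inclusion-minimal connected set that meets every $N_i$. If $|T|=1$,
take $U=T$ and $W=\emptyset$. Suppose that $|T|\ge2$, and call $x\in T$
\emph{loose} if $T\setminus\{x\}$ is connected. By minimality, each loose vertex
$x$ has an index $i(x)$ with $N_{i(x)}\cap T=\{x\}$.

Suppose first that $C[T]$ is bipartite. Choose a loose vertex $x$, for instance a
leaf of a spanning tree, and let $(U,W)$ be the bipartition of $C[T]$ with
$x\in U$. Then $N_{i(x)}$ gives (a), and (b) holds because every $N_j$ meets $T$.

Otherwise some block $D$ of $C[T]$ contains an odd cycle. Delete the edges of $D$
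from $C[T]$, and for $v\in V(D)$ let $T_v$ be the resulting component that
contains $v$. Since $D$ is a block, the graphs $T_v$ are disjoint induced
subgraphs of $C$ covering $T$, and the only possible edge of $C$ between $T_v$
and $T_w$ is $vw$. Let $x_v$ be a vertex farthest from $v$ in $T_v$, and let
$R_v$ be a shortest path from $v$ to $x_v$ in $T_v$. The vertex $x_v$ is loose.
Indeed, if $x_v=v$, then $T_v$ has only one vertex and $D-v$ is connected. If
$x_v\ne v$, then $T_v-x_v$ is connected and contains $v$.

As $D$ is not bipartite, it has an edge $vw$ for which the lengths of $R_v$ and
$R_w$ have the same parity. Then $R_v$, $vw$ and $R_w$ form an induced path of
odd length from $x_v$ to $x_w$. Let $(U,W)$ be its bipartition, with $x_v\in U$
and $x_w\in W$. Now $N_{i(x_v)}$ gives (a) and $N_{i(x_w)}$ gives (b).
\end{proof}

\begin{theorem}\label{braid}
Every graph $G$ has a braided coloring in which some $\chi(G)$ color classes are
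pairwise adjacent.
\end{theorem}

\begin{proof}
Consider sets $S\subseteq V(G)$ for which $G[S]$ has a braided coloring, with
nonempty color classes $Y_1,\ldots,Y_m$, such that
\begin{enumerate}
\item[(I1)] for each component $C$ of $G-S$, the classes adjacent to $V(C)$ are
pairwise adjacent;
\item[(I2)] for each $j$, the classes $Y_i$ with $i<j$ that are adjacent to $Y_j$
are pairwise adjacent.
\end{enumerate}
The empty set qualifies, with $m=0$. Choose $S$ as large as possible. We claim
that $S=V(G)$.

If not, let $C$ be a component of $G-S$. Let $I$ be the set of colors whose
classes are adjacent to $V(C)$. For $i\in I$, let $N_i$ be the set of vertices of
$C$ with a neighbor in $Y_i$. Take $U$ and $W$ from Lemma \ref{parity}, append
$Q=U\cup W$ as the last piece, and color it as follows.
\begin{itemize}
\item If $W\ne\emptyset$, give $W$ a color $i\in I$ such that $N_i$ meets $U$ but
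not $W$.
\item If every $N_j$ meets $U$, give $U$ the new color $m+1$. Otherwise give $U$
a color $j\in I$ such that $N_j$ meets $W$ but not $U$.
\end{itemize}
If both $i$ and $j$ are chosen, then $i\ne j$, since $N_i$ meets $U$ and $N_j$
does not. The coloring remains proper, because $W\cap N_i=\emptyset$ and
$U\cap N_j=\emptyset$. It remains braided, because $Q$ meets $N_i$ and $N_j$
whenever these colors are used on it.

Let $I'=I\cup\{m+1\}$ if a new color was introduced, and $I'=I$ otherwise. Every
edge of $G[S\cup Q]$ with an end in $Q$ has the colors of both ends in $I'$. The
classes indexed by $I$ were already pairwise adjacent, by (I1). Hence the
adjacencies among the first $m$ classes have not changed. The new class, if there
is one, is adjacent to exactly the classes indexed by $I$. This proves (I2) for
the extended coloring, and shows that the classes indexed by $I'$ are pairwise
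adjacent. A component of $C-Q$ can be adjacent only to these classes, and the
other components of $G-S$ have no neighbors in $Q$. So (I1) holds as well, which
contradicts the choice of $S$.

Thus $S=V(G)$. Let $t$ be the largest number of pairwise adjacent classes. By
(I2), each class is adjacent to at most $t-1$ earlier classes. We can therefore
greedily assign numbers from $\{1,\ldots,t\}$ to $Y_1,\ldots,Y_m$ so that
adjacent classes get different numbers. This is a proper $t$-coloring of $G$, so
$t\ge\chi(G)$.
\end{proof}

Result 3 follows at once.

\begin{theorem}\label{half}
Every graph $G$ has pairwise touching connected sets $A_1,\ldots,A_{\chi(G)}$
such that each vertex lies in $A_i$ for at most two values of $i$. Moreover,
$\eta(G\boxtimes K_2)\ge\chi(G)$.
\end{theorem}

\begin{proof}
Take the coloring of Theorem \ref{braid}, and rename the colors so that the
classes $Y_1,\ldots,Y_{\chi(G)}$ are pairwise adjacent. Let $A_i$ be the union of
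the pieces on which color $i$ occurs. By (B2), $A_i$ is connected. By (B1), each
vertex is in at most two of these sets. They touch pairwise since
$Y_i\subseteq A_i$. With $V(K_2)=\{1,2\}$, the sets
$(Y_i\times\{1\})\cup((A_i\setminus Y_i)\times\{2\})$ form a
$K_{\chi(G)}$-model in $G\boxtimes K_2$.
\end{proof}

\subsection{Lower bound on $\eta(G\cart H)$}

We now lift a braided coloring of $G$ to disjoint connected sets in $G\cart H$.

\begin{lemma}\label{lift}
Let $Y_1,\ldots,Y_m$ be the classes of a braided coloring of $G$, and let $H$ be
a connected graph that is not a path. Then $G\cart H$ has disjoint connected sets
$B_1,\ldots,B_m$ such that, for each $v\in Y_i$, the set $B_i$ contains all but
at most one of the vertices of $\{v\}\times V(H)$. If $Y_i$ and $Y_j$ are
adjacent, then so are $B_i$ and $B_j$.
\end{lemma}

\begin{proof}
Either $H$ is a cycle, or it has a vertex of degree at least three and hence a
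spanning tree with at least three leaves. In both cases there is a set $L$ of
three vertices such that $H-x$ is connected for each $x\in L$.

We treat the pieces in order. For each piece $Q$ and each color $i$ on $Q$ we
choose a vertex $\lambda(Q,i)\in L$. For $v\in Q$ we then put
\[
F(v)=\begin{cases}
V(H)\setminus\{\lambda(Q,j)\} & \text{if a color $j$ other than that of $v$ occurs on $Q$,}\\
V(H) & \text{otherwise.}
\end{cases}
\]
Each $F(v)$ is connected in $H$. The choice of $\lambda$ is subject to two rules.
\begin{enumerate}
\item[(1)] If $i$ occurs on an earlier piece, use (B2) to fix an edge $uy$ with
$u\in Q$ and with $y\in Y_i$ in an earlier piece. We require
$\lambda(Q,i)\in F(y)$.
\item[(2)] If two colors $i,j$ occur on $Q$, we require
$\lambda(Q,i)\ne\lambda(Q,j)$.
\end{enumerate}
Rule (1) leaves at least two choices for each color, so rule (2) can be met too.
Define
\[
B(Q,i)=\bigl(Q\times\{\lambda(Q,i)\}\bigr)\ \cup
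\bigcup_{v\in Q\cap Y_i}\bigl(\{v\}\times F(v)\bigr),
\]
and let $B_i$ be the union of the sets $B(Q,i)$ over the pieces $Q$ on which $i$
occurs. We check the required properties.

\emph{Disjointness.} Let $v\in Q\cap Y_i$. By (2), $\lambda(Q,i)\in F(v)$, so
$B_i$ meets $\{v\}\times V(H)$ exactly in $\{v\}\times F(v)$. The only other set
that can meet $\{v\}\times V(H)$ is $B_j$, where $j$ is the second color on $Q$.
It does so only in $(v,\lambda(Q,j))$, and $\lambda(Q,j)\notin F(v)$.

\emph{Connectivity.} The set $Q\times\{\lambda(Q,i)\}$ is connected and meets each
of the connected sets $\{v\}\times F(v)$ with $v\in Q\cap Y_i$. So $B(Q,i)$ is
connected. If $Q$ is not the first piece on which $i$ occurs, then by (1) the
edge from $(u,\lambda(Q,i))$ to $(y,\lambda(Q,i))$ joins $B(Q,i)$ to $B(Q',i)$
for an earlier piece $Q'$. Hence $B_i$ is connected.

\emph{Adjacency.} Let $vw$ be an edge with $v\in Y_i$ and $w\in Y_j$. Each of
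$F(v)$ and $F(w)$ misses at most one vertex of $L$, so there is
$x\in F(v)\cap F(w)$. The edge $(v,x)(w,x)$ joins $B_i$ to $B_j$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be any graph, and let $H$ be a connected graph that is not a path. Then
$\eta(G\cart H)\ge\chi(G)$. If moreover $H$ is not an odd cycle, then $G\cart H$
has an odd $K_{\chi(G)}$-model.
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{braid} and Lemma \ref{lift}.

If $H$ is not an odd cycle, then it is an even cycle or contains $K_{1,3}$ as a
subgraph. Passing to this subgraph if necessary, we may assume that $H$ has a
proper coloring $b:V(H)\to\{0,1\}$. In the construction of Lemma \ref{lift},
label $(v,x)\in B_i$ with $b(x)$ if $v\in Y_i$, and with $1-b(x)$ otherwise. The
edges used to connect $B_i$ are of two kinds: edges $(v,x)(v,x')$, and edges
$(u,x)(v,x)$ where exactly one of $u,v$ lies in $Y_i$. In both cases the ends
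have different labels. The edge $(v,x)(w,x)$ used to join $B_i$ to $B_j$ has
$v\in Y_i$ and $w\in Y_j$, so both its ends have label $b(x)$. Thus the model is
odd.
\end{proof}

\subsection{A stronger bound when $\eta(H)$ is large}

As in \cite{CKR}, we use the lines of an affine plane to split each color class
among many branch sets. The observation needed here is that only $O(\sqrt l)$ of
the $l$ copies of $G$ in $G\cart K_l$ have to be spent on making connections.

\begin{theorem}\label{sqrt}
If $\eta(H)=l$, then $\eta(G\cart H)\ge(1-o(1))\chi(G)\sqrt l$, where the term
$o(1)$ depends only on $l$ and tends to $0$ as $l\to\infty$.
\end{theorem}

\begin{proof}
We may assume that $H=K_l$ and that $l$ is large. Let $k=\chi(G)$, and let
$Y_0,\ldots,Y_{k-1}$ be pairwise adjacent classes of a braided coloring of $G$.
For each triple $\rho\subseteq V(K_l)$, apply Lemma \ref{lift} to the triangle on
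$\rho$. This gives disjoint connected sets
$B_0^\rho,\ldots,B_{k-1}^\rho\subseteq V(G)\times\rho$, where $B_i^\rho$ meets
$\{y\}\times\rho$ for every $y\in Y_i$. They have the following properties.
\begin{enumerate}
\item[(P1)] $B_i^\rho$ and $B_j^\rho$ are adjacent for $i\ne j$.
\item[(P2)] Every vertex $(y,x)$ with $y\in Y_i$ and $x\notin\rho$ has a neighbor
in $B_i^\rho$.
\item[(P3)] $B_i^\rho$ and $B_i^\sigma$ are adjacent for disjoint triples
$\rho,\sigma$.
\end{enumerate}

If $k\le\sqrt l$, the subgraph $K_l$ is large enough. If $\sqrt l<k\le l/9$, then
(P1) and (P3) give $K_{\floor{l/3}}\cart K_k\minor G\cart K_l$, and by
(\ref{ckr}) the Hadwiger number is at least
$(1-o(1))\frac l3\sqrt k\ge(1-o(1))k\sqrt l$.

Now let $k>l/9$. Let $q$ be the largest prime with $q^2+9q\le l$. By the prime
number theorem, $q=(1-o(1))\sqrt l$. Identify $q^2$ vertices of $K_l$ with the
plane $\mathbb Z_q^2$, and let $\Lambda_{d,t}=\{(x,dx+t):x\in\mathbb Z_q\}$.
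Among the other vertices choose $3q$ disjoint triples $\rho(e,s)$, for
$e\in\{1,2,3\}$ and $s\in\mathbb Z_q$. For $0\le a<\floor{k/q}$ and
$d,t\in\{0,\ldots,q-1\}$, put
\[
M(a,d,t)=(Y_{aq+d}\times\Lambda_{d,t})\ \cup\ B_{aq+d}^{\sigma}\ \cup\
B_{aq+t}^{\sigma}\ \cup\ B_{aq+t}^{\rho(3,d)},
\]
where $\sigma=\rho(1,d+t)$ if $d\le t$, and $\sigma=\rho(2,d+t)$ if $d>t$. By
(P1)--(P3), each of these sets is connected.

They are disjoint. Two first terms with the same color class use distinct
parallel lines. A term $B_{aq+x}^{\rho(e,s)}$ with $e\le2$ determines $a$ and the
unordered pair $\{d,t\}=\{x,s-x\}$ modulo $q$, and $e$ determines the order of
this pair. A last term determines $a$, $d$ and $t$ directly.

Finally, consider distinct sets $M(a,d,t)$ and $M(a',d',t')$. If $d=d'$, their
last terms are adjacent by (P1). If $d\ne d'$, the two lines meet, and the classes
$Y_{aq+d}$ and $Y_{a'q+d'}$ are distinct and adjacent, so the first terms are
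adjacent. Therefore
$\eta(G\cart K_l)\ge q^2\floor{k/q}\ge q(k-q)=(1-o(1))k\sqrt l$.
\end{proof}

\subsection{Tightness of the lower bounds}

Take $G=K_k$. For every tree $H$ that is not a path, $\eta(G\cart H)=\chi(G)+1$
\cite{Mil}, so the bound of Theorem \ref{main} cannot be raised by more than $1$.
For $H=K_l$ with $l\le k$, the upper bound in (\ref{ckr}) shows that Theorem
\ref{sqrt} is asymptotically sharp. By the counterexamples of \cite{OAI}, the
conclusion of Theorem \ref{main} fails for $H=P_1$, and ``two'' cannot be
replaced by ``one'' in Theorem \ref{half}.

\subsection{Consequences of Theorem \ref{main} for Hadwiger's conjecture}

\subsubsection{In terms of chromatic number}

\begin{theorem}
If $\chi(G)\ge\chi(H)\ge3$, then $G\cart H$ satisfies Hadwiger's conjecture.
\end{theorem}

\begin{proof}
The graph $H$ contains a cycle $C$. By Theorem \ref{main},
$\eta(G\cart H)\ge\eta(G\cart C)\ge\chi(G)=\chi(G\cart H)$.
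\end{proof}

\subsubsection{In terms of product dimension}

\begin{theorem}\label{dim}
Every connected graph $G$ of product dimension at least $3$ has an odd
$K_{\chi(G)}$-model. In particular, $\eta(G)\ge\chi(G)$.
\end{theorem}

\begin{proof}
Let $G_1$ be a prime factor with $\chi(G_1)=\chi(G)$. There are at least two other
factors, and each has an edge. So $G$ contains $G_1\cart(K_2\cart K_2)$ as a
subgraph. Since $K_2\cart K_2$ is a $4$-cycle, Theorem \ref{main} applies.
\end{proof}

\section{Hadwiger's Conjecture for $G\cart H$ when $H$ is a path}

Lemma \ref{lift} uses three non-separating vertices of $H$, and a path has only
two. For paths we instead regard the copies of $G$ as consecutive moments in
time.

\begin{definition}
A \emph{schedule of length $n$ for $k$ tokens} in $G$ is a family of connected
sets $T_{i,s}\subseteq V(G)$, for $1\le i\le k$ and $1\le s\le n$, such that
\begin{enumerate}
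\item[(S1)] for each $s$, the sets $T_{1,s},\ldots,T_{k,s}$ are disjoint;
\item[(S2)] $T_{i,s}\cap T_{i,s+1}\ne\emptyset$ for all $i$ and all $s<n$;
\item[(S3)] for all $i\ne j$, the sets $T_{i,s}$ and $T_{j,s}$ are adjacent for
some $s$.
\end{enumerate}
We say that token $i$ \emph{occupies} $T_{i,s}$ in step $s$.
\end{definition}

Given a schedule, the sets $\bigcup_s(T_{i,s}\times\{s\})$ form a $K_k$-model in
$G\cart P_n$. We may discard tokens, and we may lengthen a schedule by repeating
its last step. A schedule in a minor of $G$ gives one in $G$, on replacing each
vertex by the set that was contracted to it.

Call $G$ a \emph{join} if $V(G)$ has a partition into nonempty sets $V_1,V_2$
with all edges present between them. In that case
$\chi(G)=\chi(G[V_1])+\chi(G[V_2])$, and schedules of equal length in $G[V_1]$
and $G[V_2]$ together form a schedule in $G$. As in the work of Plummer, Stiebitz
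and Toft \cite{PST}, this lets us use the following theorem on minimal
counterexamples.

\begin{lemma}[Gallai \cite{Gal}]\label{gallai}
If $\chi(G-v)<\chi(G)$ for every vertex $v$ and $G$ is not a join, then
$|V(G)|\ge2\chi(G)-1$.
\end{lemma}

\subsection{Long paths}

We need two more known results.

\begin{lemma}[Kawarabayashi \cite{Kaw}]\label{conn}
Suppose that $\chi(G)=k$, that $G$ has no $K_k$ minor, and that every proper minor
of $G$ is $(k-1)$-colorable. Then $G$ is $\lceil 2k/27\rceil$-connected.
\end{lemma}

\begin{lemma}[Norin and Steiner \cite{NS}]\label{linear}
There is an absolute constant $c$ such that $\chi(G)\le c\,\eta(G)$ for every
graph $G$.
\end{lemma}

The next lemma moves tokens through a clique model with small branch sets.

\begin{lemma}\label{tokens}
Let $m\ge1$ and $k\ge8m^2$ be integers. Suppose that $G$ has a model of a complete
graph whose branch sets have at most $m$ vertices each and at least $3k/2$
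vertices in total. Then $G$ has a schedule of length $384m^5$ for $k$ tokens.
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_a$ be a minimal family of branch sets with at least $k$ vertices
in total. Then $a\le k$, and the total is less than $k+m$. The other branch sets
$Z_1,\ldots,Z_b$ contain more than $k/2-m\ge k/4$ vertices, so $b\ge k/(4m)$. Let
$p=\floor{b/(2m)}$. Since $b/(2m)\ge k/(8m^2)\ge1$, we have $p\ge k/(16m^2)$.
Hence we can divide $X_1,\ldots,X_a$ into $16m^2$ groups, some possibly empty, of
at most $p$ sets each.

Place $k$ tokens on distinct vertices of $X_1\cup\cdots\cup X_a$. Between steps,
every token sits on one vertex. During a step it occupies a connected set
containing its old and new positions, which ensures (S2). A token that is not
mentioned occupies just the vertex on which it sits.

Fix two groups. They contain at most $2p$ sets $X_i$, and $2pm\le b$, so we can
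reserve $m$ of the sets $Z_j$ exclusively for each of them. Perform the following
step $m$ times. For each $X_i$ in the two groups that still contains a token,
choose a set $Z_j$ that is reserved for it and contains no token. Take a shortest
path in $G[X_i\cup Z_j]$ from $Z_j$ to the set of tokens in $X_i$. This path
contains exactly one token. That token occupies the path and moves to its end in
$Z_j$. The paths for different sets $X_i$ are disjoint and avoid all stationary
tokens, so (S1) holds.

Now each token of the two groups is alone in some $Z_j$. In the next step it
occupies the whole of this set without moving, so these tokens become pairwise
adjacent. We then reverse the first $m$ steps, which returns all tokens to their
initial positions.

Doing this for every pair of groups in turn gives (S3). The number of steps is
$\binom{16m^2}{2}(2m+1)\le384m^5$.
\end{proof}

\begin{theorem}\label{paths}
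There is an absolute constant $n_0$ such that every graph $G$ has a schedule of
length $n_0$ for $\chi(G)$ tokens. In particular,
$\eta(G\cart P_n)\ge\chi(G)$ for all $n\ge n_0$.
\end{theorem}

\begin{proof}
Let $c\ge7$ be an integer for which Lemma \ref{linear} holds. Put
$m=4c\cdot2^{3c}$ and $n_0=384m^5$. Suppose that $G$ is a minor-minimal graph with
no schedule of length $n_0$ for $k=\chi(G)$ tokens.

By the remarks after the definition, every proper minor of $G$ is
$(k-1)$-colorable, and $G$ is not a join. Also $G$ has no $K_k$ minor, since a
$K_k$-model is a schedule of length $1$. By Lemmas \ref{gallai} and \ref{conn},
$G$ has at least $2k-1$ vertices, and its connectivity is at least
$2k/27\ge k/(2c)$.

The connected graph $G$ is neither complete nor an odd cycle, as it has no $K_k$
minor. By Brooks' theorem \cite{Bro}, some vertex $z$ has $k$ distinct neighbors
$v_1,\ldots,v_k$. Let token $i$ occupy $\{v_i,z\}$ in step $i$, and $\{v_i\}$ in
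all other steps. This is a schedule of length $k$, so $k>n_0\ge8m^2$.

It now suffices to find, in some minor of $G$, a model as in Lemma \ref{tokens}.
By Lemma \ref{linear}, $G$ has a $K_h$-model with $h\ge k/c$. Suppose that at
least half of its branch sets have at least $4c$ vertices. Contract edges inside
each of these sets until it has exactly $4c$ vertices. Together they then have at
least $2k$ vertices, as required.

Otherwise, keep only the branch sets with fewer than $4c$ vertices. Their union
$W$ has at least $k/(2c)$ vertices. We enlarge them in rounds, as long as
$|W|<3k/2$. At the start of a round, $|V(G)\setminus W|>k/2-1\ge k/(2c)$. A set of
fewer than $k/(2c)$ vertices therefore cannot cover all edges between $W$ and
$V(G)\setminus W$, since deleting it would disconnect $G$. By K\H{o}nig's theorem,
these edges contain a matching of size at least $k/(2c)$. Add the outer end of
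each matching edge to the branch set containing its other end.

Each round increases $|W|$ by at least $k/(2c)$ and at most doubles each branch
set. After at most $3c$ rounds we have $|W|\ge3k/2$, and every branch set has at
most $4c\cdot2^{3c}=m$ vertices. In both cases Lemma \ref{tokens} gives a
schedule of length $n_0$ for $k$ tokens, a contradiction.
\end{proof}

\subsection{Short paths}\label{short}

For the remaining paths we can treat the graphs of independence number at most
$2$.

\begin{theorem}\label{alpha}
If $\alpha(G)\le2$, then $G$ has a schedule of length $2$ for $\chi(G)$ tokens. In
particular, $\eta(G\cart K_2)\ge\chi(G)$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with the least number $N$ of vertices. Deleting any
vertex lowers its chromatic number, and it is not a join. By Lemma \ref{gallai},
$\chi(G)\le\lceil N/2\rceil$. So it suffices to find a schedule of length $2$ for
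at least $N/2$ tokens.

Choose a maximal family of disjoint induced paths on four vertices. On each such
path $wxyz$ place two tokens. The first occupies $\{w,x,y\}$ and then $\{w\}$. The
second occupies $\{z\}$ and then $\{x,y,z\}$. Each of the two triples contains a
nonadjacent pair, so every vertex outside it has a neighbor in it. Thus each of
these tokens is adjacent to all other tokens in one of the two steps.

The remaining vertices induce a graph with no induced $P_4$, and in such a graph
the clique number equals the chromatic number \cite{Sei}. Since $\alpha(G)\le2$,
some clique contains at least half of these vertices. A stationary token on each
vertex of this clique completes the schedule.
\end{proof}

Together, our theorems restrict the counterexamples to Hadwiger's conjecture as
follows.

\begin{cor}
Let $X$ be a connected graph with $\eta(X)<\chi(X)$. Then either $X$ is prime, or
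$X=G\cart P_n$, where $2\le n<n_0$ and $G$ is a prime graph with
$\eta(G)<\chi(G)$ and $\alpha(G)\ge3$.
\end{cor}

\begin{proof}
If $X$ is not prime, then by Theorem \ref{dim} it is a product $G\cart H$ of two
connected prime graphs, say with $\chi(G)=\chi(X)$. Then
$\eta(G)\le\eta(X)<\chi(G)$. By Theorem \ref{main}, $H$ is a path. By Theorem
\ref{paths} it has fewer than $n_0$ vertices, and by Theorem \ref{alpha},
$\alpha(G)\ge3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bro}
R.~L. Brooks.
\newblock On colouring the nodes of a network.
\newblock {\em Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.

\bibitem{CKR}
L.~S. Chandran, A.~Kostochka, and J.~K. Raju.
\newblock Hadwiger number and the Cartesian product of graphs.
\newblock {\em Graphs and Combinatorics}, 24:291--301, 2008. arXiv:math/0505455.

\bibitem{CS}
L.~S. Chandran and N.~Sivadasan.
\newblock On the Hadwiger's conjecture for graph products.
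\newblock {\em Discrete Mathematics}, 307:266--273, 2007.

\bibitem{Fox}
J.~Fox.
\newblock Constructing dense graphs with sublinear Hadwiger number.
\newblock arXiv:1108.4953, 2011.

\bibitem{Gal}
T.~Gallai.
\newblock Kritische Graphen II.
\newblock {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:373--395, 1963.

\bibitem{Had}
H.~Hadwiger.
\newblock \"Uber eine Klassifikation der Streckenkomplexe.
\newblock {\em Vierteljschr. Naturforsch. Ges. Z\"urich}, 88:133--142, 1943.

\bibitem{HW}
D.~J. Harvey and D.~R. Wood.
\newblock Parameters tied to treewidth.
\newblock {\em J. Graph Theory}, 84:364--385, 2017.

\bibitem{IK}
W.~Imrich and S.~Klav\v{z}ar.
\newblock {\em Product Graphs: Structure and Recognition}.
\newblock Wiley, 2000.

\bibitem{Kaw}
K.~Kawarabayashi.
\newblock On the connectivity of minimum and minimal counterexamples to
Hadwiger's Conjecture.
\newblock {\em J. Combin. Theory Ser. B}, 97:144--150, 2007.

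\bibitem{KSSW}
M.~K\"uhn, L.~Sauermann, R.~Steiner, and Y.~Wigderson.
\newblock Disproof of the Odd Hadwiger Conjecture.
\newblock arXiv:2512.20392, 2025.

\bibitem{Mil}
Z.~Miller.
\newblock Contractions of graphs: A theorem of Ore and an extremal problem.
\newblock {\em Discrete Mathematics}, 21:261--273, 1978.

\bibitem{NS}
S.~Norin and R.~Steiner.
\newblock A proof of the linear Hadwiger conjecture.
\newblock arXiv:2610.05291, 2026.

\bibitem{OAI}
OpenAI.
\newblock A counterexample to Hadwiger's conjecture.
\newblock Preprint, \url{github.com/openai/math}, 2026.

\bibitem{PST}
M.~D. Plummer, M.~Stiebitz, and B.~Toft.
\newblock On a special case of Hadwiger's conjecture.
\newblock {\em Discuss. Math. Graph Theory}, 23:333--363, 2003.

\bibitem{PW}
L.~Postle and D.~R. Wood.
\newblock Every $K_{t+1}$-minor-free graph is $30t$-colourable.
\newblock arXiv:2612.07294, 2026. (The version of December 7 has the bound $200t$.)

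\bibitem{RS}
B.~Reed and P.~Seymour.
\newblock Fractional colouring and Hadwiger's conjecture.
\newblock {\em J. Combin. Theory Ser. B}, 74:147--152, 1998.

\bibitem{RST}
N.~Robertson, P.~Seymour, and R.~Thomas.
\newblock Hadwiger's conjecture for $K_6$-free graphs.
\newblock {\em Combinatorica}, 13:279--361, 1993.

\bibitem{Sab}
G.~Sabidussi.
\newblock Graphs with given group and given graph-theoretical properties.
\newblock {\em Canad. J. Math.}, 9:515--525, 1957.

\bibitem{SSW}
A.~Scott, P.~Seymour, and D.~R. Wood.
\newblock Bad news for chordal partitions.
\newblock {\em J. Graph Theory}, 90:5--12, 2019.

\bibitem{Sei}
D.~Seinsche.
\newblock On a property of the class of $n$-colorable graphs.
\newblock {\em J. Combin. Theory Ser. B}, 16:191--193, 1974.

\bibitem{Wood}
D.~R. Wood.
\newblock Clique minors in Cartesian products of graphs.
\newblock {\em New York J. Math.}, 17:627--682, 2011. arXiv:0711.1189.

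\end{thebibliography}
\end{document}
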